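\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemm}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newenvironment{lproof}{\begin{proof}[Proof of Lemma]}{\end{proof}}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\wh}{\widehat}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Parabolic Holonomy: Finiteness and Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
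We study the holonomy of regular normal parabolic geometries of every type, with no assumption on the torsion. A simple real Lie algebra without a complex structure occurs as an irreducible Tractor holonomy algebra in only finitely many representations: in all larger ones the geometry must be flat. A complex simple Lie algebra occurs in all but finitely many of its irreducible complex representations, already for almost complex projective structures.
\end{abstract}

\section{Introduction}

This paper takes up the problem, pursued by Armstrong in \cite{Arm1} and \cite{Arm2}, of determining the holonomy algebras of parabolic geometries. We treat all types of geometry together. Recall that a parabolic geometry is a Cartan geometry modelled on $G/P$, with $P$ parabolic. We take $\g$ to be a simple real Lie algebra, possibly a complex one regarded as real, and the geometry to be regular and normal. Its holonomy is that of the standard Tractor connection, which is associated with the defining representation of $\g$ (the smallest one, if $\g$ is exceptional).

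Paper \cite{Arm2} classifies the irreducible projective holonomy algebras. It passes to a torsion-free cone, where the list of Berger, Merkulov and Schwachh\"ofer \cite{MeSc} applies. For conformal structures, following \cite{Arm1} and \cite{Alt} among others, Hammerl \cite{Ham} has recently established a Berger criterion and the irreducible list in all signatures. Both classifications depend on the vanishing of the torsion. Most parabolic geometries do have torsion; almost Grassmannian, almost CR and Lie contact structures are examples. At the other extreme, every connected subgroup of $G$ is the holonomy of some Cartan connection if no condition is put on the curvature \cite{McK}, just as for linear connections \cite{HaOz}. So the question is how much of Berger's rigidity is enforced by regularity and normality alone. The answer depends on whether the holonomy algebra is complex.

\begin{theo} \label{main}
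Let $\h$ be a simple real Lie algebra.
\begin{enumerate}
\item If $\h$ has no complex structure, then only finitely many irreducible representations of $\h$ occur as the Tractor holonomy of a regular normal parabolic geometry, of any type and dimension.
\item If $\h$ is complex, then every irreducible complex representation $W$ with $\dim_\C W \geq \dim_\C \h + 3$ occurs, for a geometry modelled on $\mathbb{P}(W)$ regarded as a real manifold.
\end{enumerate}
\end{theo}

Table \ref{table} summarises this. Its last lines show that the finite set in the first part contains representations that are absent from the projective and conformal lists. We do not determine that finite set, nor do we compute the bound on it.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline\hline
algebra $\h$ & irreducible representation & geometry \\
\hline\hline
simple, not complex & all but finitely many & none \\
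complex simple & all but finitely many & almost complex projective \\
complex simple, rank $\geq 3$ & adjoint & almost complex projective \\
$\mathfrak{f}_{4(4)}$, $\mathfrak{e}_{6(6)}$, $\mathfrak{e}_{7(7)}$ & $\R^{26}$, $\R^{27}$, $\R^{56}$ & almost Grassmannian \\
split orthogonal & spin, of dimension $\geq 8$ & almost Grassmannian \\
\hline
\end{tabular}
\end{center}
\caption{Simple holonomy algebras of parabolic geometries}
\label{table}
\end{table}

For the first part, we read normality as an overdetermined system of differential equations for the curvature. The system is non-linear, but each non-linear term is a contraction over a basis of $\h$. It is thus a sum of boundedly many products, however large the representation. We isolate a component of the curvature as the coefficient of a Fermat polynomial in many variables, and such a polynomial is not a short sum of products. Measuring a tensor by the number of products it requires is the idea of strength \cite{AnHo} and of partition rank \cite{Nas}, which we borrow from commutative algebra and combinatorics. The second part is an explicit construction, given at the end of the paper.

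\section{Previous results} \label{previous}

Our reference for parabolic geometries is \cite{CaSl}. Manifolds are smooth and connected. The algebra $\g$ has a filtration $\g^a$, with $\g^0 = \p$ and $\g^1 = \p_+ \cong (\g/\p)^*$. The curvature lies in $\wedge^2 \p_+ \otimes \g$. It is \emph{regular} if it maps $\g^{-a} \times \g^{-b}$ into $\g^{1-a-b}$ for $a,b \geq 1$, and \emph{normal} if it is annihilated by
\begin{equation} \label{codiff}
\partial^*(\zeta_1 \wedge \zeta_2 \otimes X) = \zeta_1 \otimes [\zeta_2,X] - \zeta_2 \otimes [\zeta_1,X] - [\zeta_1,\zeta_2] \otimes X.
\end{equation}

Suppose the holonomy algebra lies in $\h \subset \g$, and let $X_1, \ldots, X_d$ be a basis of $\h$. Locally the geometry is then given by a principal $H$-bundle $\mathcal{P}$ with a connection, of curvature $F = \sum F^i X_i$, and an equivariant map $\sigma: \mathcal{P} \to G/P$ whose derivative is an isomorphism on each horizontal space; compare \cite{CGH}. We write $\p_u$ for the stabiliser of $\sigma(u)$, and use its filtration at $u$.

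For $Y \in \g$, let $\wh Y$ be the horizontal vector field lying over the flow $\exp(-tY)$ on $G/P$. It vanishes at $u$ if $Y \in \p_u$. Put $F(Y,Z) = F(\wh Y, \wh Z)$, and let $\check X_j$ be $\wh X_j$ minus the fundamental field of $X_j$. Then $\sigma_* \check X_j = 0$, and the structure equation and the Bianchi identity become
\begin{gather}
[\wh Y, \wh Z] = \wh{[Y,Z]} + \sum_j F^j(Y,Z) \check X_j, \label{bracket} \\
\sum_{\text{cyclic}} \Big( \wh Y F(Z,V) - F([Y,Z],V) - F(F(Y,Z),V) \Big) = 0. \label{bianchi}
\end{gather}
Let $\lambda^i \in \p_+$ represent the form $F^i(V,-)$. By (\ref{codiff}), normality gives
\begin{equation} \label{normal}
\sum_i [X_i, \lambda^i] \in \h, \qquad \text{and so} \qquad \sum_i F^i(V,[X_i,Y]) = 0 \ \text{ for } Y \in \h^\perp .
\end{equation}
Now let $Y \in \h^\perp$ and $Y_i = [X_i,Y]$, and let $Z$ commute with every $Y_i$. Take the $i$-th component of (\ref{bianchi}) for $(Y_i,Z,V)$, sum over $i$, and use (\ref{normal}). The result is
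\begin{multline} \label{system}
\sum_i \Big( \wh Y_i F^i(Z,V) - F^i(Z,[Y_i,V]) \Big) \\
= \sum_{i,j} \Big( F^j(Y_i,Z) F^i(X_j,V) + F^j(V,Y_i) F^i(X_j,Z) \Big).
\end{multline}
All these formulas extend complex linearly to $\g_\C$.

Call $\g$ \emph{classical} if it is a real form of $\mathfrak{sl}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$, or one of these algebras regarded as real. Here $W$ is a complex vector space of dimension $N$. If $\g$ is complex, then $\g_\C$ has two simple ideals, acting on $W$ and $\overline W$. We describe one of them, the other being identical. We pair matrices by the trace form.

The complexification of $\p_u$ is the stabiliser of a flag
\[
0 = E_0 \subset E_1 \subset \ldots \subset E_{k+1} = W,
\]
which is self-dual for $\mathfrak{so}$ and $\mathfrak{sp}$. (For $\mathfrak{so}(2n)$, we use no member of dimension $n$ if there is one of dimension $n-1$.) Then $\g^{-a}$ consists of the elements that map each $E_i$ into $E_{i+a}$. The depth of the filtration is $k$, except for $\mathfrak{so}(W)$ with $\dim E_1 = 1$, where it is $k-1$.

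\begin{lemm} \label{short}
If $N \geq 8$ and the geometry is not flat, the flag has at most ten proper non-zero members.
\end{lemm}
\begin{lproof}
The harmonic curvature is non-zero, so $H^2(\g_-,\g)$ has a component of positive homogeneity \cite[3.1.12]{CaSl}. By Kostant's theorem \cite[3.3.5]{CaSl}, this homogeneity is
\[
\deg \alpha + \deg s_\alpha \beta - \deg s_\alpha s_\beta \theta,
\]
where $\alpha$ and $\beta$ are simple roots and $\theta$ is the highest root of a simple ideal of $\g_\C$. The first two terms add up to at most $4$. The root $s_\alpha s_\beta \theta$ is positive and involves every simple root of that ideal, except possibly $\alpha$ and $\beta$. Hence at most five of those simple roots have non-zero degree.
\end{lproof}

\section{Flatness in large representations}

The main result of this section needs neither simplicity nor irreducibility.

\begin{theo} \label{flat}
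For each real semisimple Lie algebra $\h$ there is an $\epsilon > 0$ with the following property. Let $\h \subset \g$, with $\g$ classical, and suppose that
\[
\dim \ker (X_\theta : W \to W) \leq \epsilon N
\]
for a highest root vector $X_\theta$ of each simple ideal of $\h_\C$. Then every regular normal geometry of type $(G,P)$, for any $P$, whose holonomy algebra lies in $\h$, is flat.
\end{theo}

The proof occupies the whole section. Since $X_\theta$ is nilpotent, $N \geq 1/\epsilon$, so $N$ is large whenever $\epsilon$ is small.

For $e \in W$ and $\phi \in W^*$, put $e \cdot \phi = e \otimes \phi$ in the $\mathfrak{sl}$ case. There we allow matrices with non-zero trace, letting the identity act trivially on $G/P$. In the other cases we identify $W^*$ with $W$ and put $e \cdot \phi = e \otimes \phi - (e \otimes \phi)^\dagger$, where $\dagger$ is the adjoint. In every case $[X, e \cdot \phi] = Xe \cdot \phi + e \cdot X\phi$. Let $U_j$ be the part of degree at most $j$ of the enveloping algebra of $\h_\C$, so that $U_1 = \C \oplus \h_\C$.

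\subsection{Generating subspaces}

Let $S = \bigoplus S^j$ be the polynomial ring in the coordinates $x^1, \ldots, x^d$ on $\h_\C$, and let $T = \sum x^i X_i$. Say that a subspace $B \subset W$ \emph{generates in degree $D$} if
\[
S^D \otimes W = \sum_{j=0}^D T^j (S^{D-j} \otimes B).
\]
This is a Zariski open condition on $B$.

\begin{lemm} \label{generate}
For $0 < \eta \leq 1/10$ there is a $D$, depending only on $\h$ and $\eta$, such that if $\epsilon$ is small enough, a generic subspace of dimension $\lfloor \eta N/4 \rfloor$ generates in degree $D$. For $\mathfrak{so}$ and $\mathfrak{sp}$, so does a generic isotropic subspace of that dimension.
\end{lemm}
\begin{lproof}
Let $q$ be a large multiple of $4$, and let $\epsilon \leq 1/q$. Grade $W = \bigoplus W_n$ by the coroot of $\theta$. The degree two part of $\h_\C$ is spanned by $X_\theta$. Thus $T = \ell X_\theta + T'$, where $\ell \in S^1$ and $T'$ has components of degrees $-2$ to $1$.

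Choose four consecutive residues modulo $q$ whose spaces $W_n$ have total dimension at most $4N/q$. Let $B$ be the sum of these spaces and of a graded complement to $X_\theta W$, so that $\dim B \leq 5N/q$. Let $\mathcal{B}$ be the smallest $T$-stable $S$-submodule of $S \otimes W$ containing $B$. Let $t \geq 0$ be least such that $n-t$ has one of the chosen residues. We claim that $\ell^t W_n \subset \mathcal{B}$. This is clear for $t=0$. Otherwise write $y \in W_n$ as $b + X_\theta y'$, with $b \in B$ and $y' \in W_{n-2}$. Then
\[
\ell y = \ell b + T y' - T' y',
\]
and $y'$ and $T'y'$ involve only $W_{n-4}, \ldots, W_{n-1}$. The claim follows by induction on $t$. So $\ell^q W \subset \mathcal{B}$.

Conjugating, and varying the simple ideal, we obtain $d$ such forms $\ell$ making up a basis of $S^1$. Every monomial of degree $D = dq$ in them is divisible by some $\ell^q$. The sum of the corresponding spaces $B$ therefore generates in degree $D$, and so does a generic subspace of dimension $n_0 = \lceil 5dN/q \rceil$. For large $q$, this proves the first statement.

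For the second we use the usual greedy argument. Let $\kappa_j$ be the codimension of $\sum_i T^i(S^{D-i} \otimes B)$ in $S^D \otimes W$, for a generic isotropic $B$ of dimension $j \leq N/4$. The pairs $(B,B_0)$, with $B_0 \subset B^\perp$ of dimension $n_0$, form an irreducible variety in which every $B_0$ occurs. So for generic $B$, the space $B^\perp$ contains a generating $B_0$ with a basis of isotropic vectors. Adding a suitable one of these vectors to $B$ lowers the codimension by at least $\kappa_j/n_0$. Thus $\kappa_{j+1} \leq \kappa_j - \lceil \kappa_j/n_0 \rceil$. Since $\kappa_0/n_0 \leq q(dq+1)^d$, we reach $\kappa_j = 0$ after at most
\[
n_0 \big( 1 + \log ( q (dq+1)^d ) \big) + 1
\]
steps. This is less than $\lfloor \eta N/4 \rfloor$ when $q$, and then $N$, are large.
\end{lproof}

\subsection{Generic flags}

Given $\eta$, take $D$ from Lemma \ref{generate} and put $\delta(\eta) = \eta/(100(d+1)^{2D})$. Let $\eta_0 = 1/10$ and $\eta_{j+1} = \delta(\eta_j)$. By Lemma \ref{short} we may assume that one of the eleven intervals $(\eta_{j+1}N, \eta_j N]$, $0 \leq j \leq 10$, contains none of the numbers $\min(\dim E_i, N - \dim E_i)$. Fix this $\eta = \eta_j$, and write $\delta = \delta(\eta)$.

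From now on, \emph{bounded} means bounded in terms of $\h$ and $\eta$. We shall require $\epsilon$ to be small in terms of the same data. As $\eta$ takes one of eleven values, $\epsilon$ will depend on $\h$ alone.

Let $E_-$ be the largest member of the flag with dimension at most $\delta N$, and $E_+$ the smallest with codimension at most $\delta N$. Let $E$ be the member following $E_-$, and $E'$ the member preceding $E_+$. Then
\begin{equation} \label{inp}
E \cdot E_-^\perp \subset \p_u \otimes \C, \qquad E_+ \cdot E'^\perp \subset \p_u \otimes \C.
\end{equation}
Either $E = E_+$, or else $E \subset E'$ with $\dim E > \eta N$ and $\dim W/E' > \eta N$. In the latter case $E' = E^\perp$ for $\mathfrak{so}$ and $\mathfrak{sp}$.

The map $\sigma$ is a submersion, and open subsets of $G/P$ are Zariski dense in its complexification. So it is enough to prove that $F$ vanishes at points $u$ whose flag is generic.

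We use the following remark on general position twice. Let $Q$ be a subspace of a vector space, and $I$ a generic subspace of the dual, with $\dim I > \dim Q + 1$. Then
\begin{equation} \label{position}
Q \cap I^\perp = 0.
\end{equation}
The same holds for a generic isotropic $I$, given a non-degenerate form. In both cases, the $I$ annihilating a given non-zero vector have codimension at least $\dim I - 1$.

\begin{lemm} \label{free}
Every non-zero element of $U_1$ has rank at least $(1-\epsilon)N$ on $W$. For a generic flag:
\begin{enumerate}
\item the maps $U_1 \otimes E_- \to W$ and $U_1 \otimes E_+^\perp \to W^*$ are injective;
\item the map $E \to (W/E_+)^d$, $y \mapsto (X_i y)_i$, is surjective.
\end{enumerate}
\end{lemm}
\begin{lproof}
Let $0 \neq X \in \h_\C$ and $c \in \C$. Some conjugate of some $X_\theta$ is not orthogonal to $X$. For it, $t^{-2} \exp(tX_\theta)(X+c)\exp(-tX_\theta)$ tends to a non-zero multiple of $X_\theta$ as $t \to \infty$. This gives the bound on the rank.

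Both remaining conditions are open. For the first, build $E_-$ one vector at a time. If $B$ is the part already built, we must avoid those $y$ with $zy \in U_1 B$ for some non-zero $z \in U_1$. They form a set of dimension at most $(\epsilon + (d+1)\delta)N + d$. The available vectors, even if they must be isotropic and orthogonal to $B$, form a set of dimension at least $(1-\delta)N - 1$. The same argument applies to $E_+^\perp$.

By duality $E_+ \to (W/E_+)^d$ is then surjective. If $E \neq E_+$, apply (\ref{position}) to $I = E/E_- \subset E_+/E_-$, with $Q$ the forms in $\h_\C E_+^\perp$ that vanish on $E_-$.
\end{lproof}

\subsection{Links}

In this subsection $E \neq E_+$. An \emph{expansion} of $e \in W$ is a choice, for each monomial $\mu \in S^D$, of elements $e_{\mu j} \in S^{D-j} \otimes E$ with
\[
\mu e = \sum_{j=0}^D T^j e_{\mu j}.
\]
Given one, let $\gen{e}$ be the result of applying $U_D$ to the span of the coefficients of the $e_{\mu j}$. It contains $e$. For $\phi \in W^*$, let $\gen{\phi} = U_D \phi$.

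\begin{defi}
A \emph{pair} $(e,\phi)$ consists of a vector $e \in E_+$ with an expansion, and a form $\phi$ such that $\gen{\phi}$ annihilates $\gen{e} + E_-$. Two pairs are \emph{orthogonal} if the spaces $\gen{e}$, $\gen{\phi}$ of one pair to zero with those of the other; for $\mathfrak{so}$ and $\mathfrak{sp}$ this means all four pairings. A \emph{link} consists of two pairs $(e^0,\phi^0)$, $(e^1,\phi^1)$ with
\[
e^1 - e^0 \in E, \qquad \phi^1 - \phi^0 \in E'^\perp, \qquad \phi^0(e^1 - e^0) = 1.
\]
\end{defi}

\begin{lemm} \label{links}
Let $n$ be bounded. For a generic flag, the elements $e \cdot \phi$ given by pairs span $E_+ \cdot E_-^\perp$ modulo $\p_u \otimes \C$. For any given pair there are $n$ links whose pairs are orthogonal to it, and such that pairs from different links are orthogonal to each other.
\end{lemm}
\begin{lproof}
Let $R$ be bounded. Consider the irreducible variety whose points consist of a flag, a subspace $B \subset E$ of dimension $\lfloor \eta N/4 \rfloor$, and vectors $e_1, \ldots, e_R \in E_+$. By Lemma \ref{generate}, on a dense open subset we can choose expansions of the $e_l$ with coefficients in $B$, depending regularly on the data. Let $Q$ be the result of applying $U_{2D}$ to the span of these coefficients and of $E_-$. Then $\dim Q \leq \eta N/50$ for large $N$. We claim that generically
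\begin{equation} \label{meet}
Q \cap E' \subset B + E_- .
\end{equation}
The condition is open on the set where $B + E_-$ and $Q + B + E_-$ have maximal dimension, so one example in that set suffices. Keep $B$, $E_-$ and the $e_l$ fixed. For $\mathfrak{sl}$, choose a generic $E' \supset B + E_-$. There is room to complete the flag with $B \subset E$ and $e_l \in E_+$. For $\mathfrak{so}$ and $\mathfrak{sp}$, choose a generic isotropic $E \supset B + E_-$. Then (\ref{meet}) follows from (\ref{position}), applied in $W/(B+E_-)$ or in $(B+E_-)^\perp/(B+E_-)$ respectively.

By (\ref{meet}), any form on $E'$ that vanishes on $B + E_-$ extends to a form $\phi$ that vanishes on $Q$. Each $(e_l,\phi)$ is then a pair. As $B$ and $e_1$ vary, the resulting $(e_1, \phi|_{E'})$ are dense in $E_+ \times (E'/E_-)^*$. With (\ref{inp}), this proves the first statement.

For the second, choose generic $B^0, B^1 \subset E$, $e_l^0 \in E_+$ and $f_l \in E$, and put $e_l^1 = e_l^0 + f_l$. Then (\ref{meet}) holds for both $(B^0,e^0_l)$ and $(B^1,e^1_l)$, and the $f_l$ are independent modulo $B^0 + B^1 + E_-$. Choose forms on $E'$ that vanish on this sum and are dual to the $f_l$. Extend them as above in the two ways, to get $\phi_l^0$ and $\phi_l^1$. Whenever $\sum a_l b_l = 1$, the two pairs $(\sum a_l e_l^c, \sum b_l \phi_l^c)$, $c = 0,1$, make a link.

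Now choose the links in turn. Orthogonality to the given pair and to the earlier links imposes linear conditions on $a$ and on $b$, whose number is bounded independently of $R$. For large $R$, they can be met with $\sum a_l b_l = 1$.
\end{lproof}

\subsection{The middle of the flag}

\begin{prop} \label{middle}
At a generic point $u$, we have $F(E_+ \cdot E_-^\perp, V) = 0$ for all $V \in \g_\C$.
\end{prop}
\begin{proof}
If $E = E_+$ this follows from (\ref{inp}). Otherwise, by Lemma \ref{links}, it suffices to show that $F(e \cdot \phi, V) = 0$ for each pair.

We first record the algebra attached to any pair $(e,\phi)$. Define elements $Y_{\mu\nu}$, with $\nu$ running over the monomials of degree $D-1$, by
\[
Y_\mu = \sum_\nu \nu Y_{\mu\nu} = \sum_{0 \leq l < j \leq D} (-1)^l \, T^{j-1-l} e_{\mu j} \cdot T^l \phi .
\]
They lie in $\h^\perp$, as $\gen{\phi}$ annihilates $\gen{e}$. The sum for $[T,Y_\mu]$ telescopes, giving
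\begin{equation} \label{telescope}
\mu \, e \cdot \phi - [T, Y_\mu] = \sum_j (-1)^j e_{\mu j} \cdot T^j \phi .
\end{equation}
By (\ref{inp}), the right-hand side has coefficients in $\p_u \otimes \C$.

Let $\N$ be the abstract vector space with basis $w$, $y_{\mu\nu i}$, and let $\N_0$ be spanned by the coefficients of the polynomials $\mu w - \sum_{\nu,i} \nu x^i y_{\mu\nu i}$. The pair defines a linear map
\begin{equation} \label{pattern}
\N \to \gen{e} \cdot \gen{\phi}, \qquad w \mapsto e \cdot \phi, \quad y_{\mu\nu i} \mapsto [X_i, Y_{\mu\nu}],
\end{equation}
which sends $\N_0$ into $\p_u \otimes \C$ by (\ref{telescope}).

Let $\mathcal{C}$ be the symmetric algebra on two copies of $\N$, whose elements we write $\wh n$ and $n'$. Let $\mathcal{R} \subset \mathcal{C}^d$ be the graded submodule generated by
\begin{equation} \label{generators}
\wh{\N}_0 \, \mathcal{C}^d, \qquad (\N')^3 \, \mathcal{C}^d, \qquad (\wh y_{\mu\nu i} - y'_{\mu\nu i})_{i=1}^d .
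\end{equation}
At a point in the support of $\mathcal{C}^d/\mathcal{R}$, both $\wh{\N}_0$ and $\N'$ vanish, and there is an $x \neq 0$ with $\sum_i x^i \wh y_{\mu\nu i} = 0$ for all $\mu, \nu$. Then $\mu(x) \wh w = 0$ for all $\mu$, so $\wh w = 0$. By the Nullstellensatz,
\begin{equation} \label{null}
\wh w^K \mathcal{C}^d \subset \mathcal{R}
\end{equation}
for some $K \geq 1$ depending only on $d$ and $D$. Put $L = 2K$.

Now fix the pair $(e,\phi)$ and a bounded integer $r$, to be chosen at the end. Take $Lr$ links $(e^c_{sa}, \phi^c_{sa})$, for $1 \leq s \leq L$ and $1 \leq a \leq r$, as in Lemma \ref{links}. Given $c \in \{0,1\}^L$, write $(e_{sa},\phi_{sa})$ for the pair with superscript $c_s$, and put $e_{0a} = e$ and $\phi_{L+1,a} = \phi$. For $0 \leq s \leq L$, each $(e_{sa}, \phi_{s+1,a})$ is again a pair. Summing its maps (\ref{pattern}) over $a$, with coefficients $\xi_{sa}$, gives a map $n \mapsto n_s$ that is linear in a variable $\xi_s \in \C^r$. In particular
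\[
w_s = \sum_a \xi_{sa} \, e_{sa} \cdot \phi_{s+1,a} .
\]
We say that $n_s$ belongs to \emph{slot} $s$. By orthogonality, the product of two matrices from different slots is zero.

Call a multilinear form in some of the $\xi_s$ \emph{small} if it is a sum of products of two multilinear forms in disjoint non-empty sets of variables, with the number of products bounded independently of $r$.

\begin{lemm} \label{small}
The form $\wh w_1 \cdots \wh w_L F^i(w_0,V)(u)$ is small, as are the forms obtained from it by permuting the slots.
\end{lemm}
\begin{lproof}
On functions of a point of $\mathcal{P}$ and of $V$, let $\wh n_s$ act by differentiation, and $n'_s$ by the substitution $V \mapsto [n_s,V]$. Let $Z$ belong to one slot, and let $J$ be a set of other slots. A monomial of degree $|J|$ in the $i$-th summand of $\mathcal{C}^d$ defines a multilinear form, as follows. Assign its factors to the slots in $J$, apply the resulting operators to $F^i(Z,V)$, evaluate at $u$, and average over the assignments.

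The order of the operators matters only up to small forms. Indeed, the substitutions commute with all the operators. By (\ref{bracket}), exchanging two adjacent derivatives inserts $\sum_j F^j(n_s,\tilde n_t) \check X_j$. The Leibniz rule then gives boundedly many products, in which one factor involves $\xi_s$ and the other involves $Z$.

Consider a monomial multiple of one of the generators (\ref{generators}). For the first kind, move the factor from $\wh{\N}_0$ to the outside, where it vanishes at $u$. The second kind gives zero, since each term of a triple commutator with $V$ contains two adjacent matrices from different slots. For the third kind, move the generator to the inside and use (\ref{system}). The products $F^j(V,Y_i)F^i(X_j,Z)$ contribute small forms, because each factor involves a slot. So do the products $F^j(Y_i,Z)F^i(X_j,V)$, with one possible exception. This is the term in which all the remaining operators are derivatives and fall on the first factor.

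If $V$ itself belongs to a further slot, that term is small too. So in this case, by (\ref{null}), every monomial divisible by $\wh w^K$ gives a small form.

For a fixed $V$, use $\wh w^{2K} \mathcal{C}^d \subset \wh w^K \mathcal{R}$. Each exceptional term is then the constant $F^i(X_j,V)(u)$, times a monomial divisible by $\wh w^K$ applied to $F^j(Y_i,Z)$. We have just shown that this is small. Nothing in the argument depends on the numbering of the slots.
\end{lproof}

Put $v = w_0 + \ldots + w_L$, and let $\Psi^c$ be the part of $\wh v^{\,L} F^i(v,V)(u)$ that is linear in every $\xi_s$. It is small by Lemma \ref{small}. Let $\Delta$ be the product of the difference operators in $c_1, \ldots, c_L$.

\begin{lemm} \label{chain}
$\displaystyle \Delta \Psi^c = (L+1)! \, F^i(e \cdot \phi, V)(u) \sum_{a=1}^r \xi_{0a} \xi_{1a} \cdots \xi_{La}$.
\end{lemm}
\begin{lproof}
For real $v$, the integral curve $\gamma$ of $\wh v$ through $u$ is the horizontal lift of $z(t) = \exp(-tv)\sigma(u)$. Thus $\wh v^{\,L} F^i(v,V)(u)$ is the $L$-th derivative of $F^i(\dot\gamma, \wh V)$ at $0$. In local coordinates on $G/P$, this is a fixed polynomial in $z'(0), \ldots, z^{(L+1)}(0)$. Each of its monomials has total order $L+1$, and its linear term is $F^i_u(z^{(L+1)}(0),V)$. Both sides are polynomial in $v$, so the formula holds for complex $v$ as well.

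As coordinates we use entries of the maps whose graphs are the members of the flag. Let $\pi$ be a projection onto a member $E_j$, and work modulo terms that are at least quadratic in some $\xi_s$. Then $v^2 = 0$, and $\exp(-tv)E_j$ is the graph of
\begin{equation} \label{graph}
- \sum_{n \geq 1} t^n (1-\pi) v (\pi v)^{n-1} \big|_{E_j}.
\end{equation}
Both $v$ and $e \cdot \phi$ annihilate $E_-$ and have image in $E_+$. So we need only consider $E \subset E_j \subset E'$.

Expand $v$ into matrices $y \otimes \chi$ of rank one. By the definition of a link, $(1-\pi)y$ and $\chi|_{E_j}$ do not depend on $c$. So $c$ enters a term of order $t^n$ in (\ref{graph}) only through its $n-1$ contractions $\chi(\pi y)$, where $\chi$ and $y$ come from different slots. Since $\chi(y) = 0$, we also have $\chi(\pi y) = -\chi((1-\pi)y)$. The two expressions show that the contraction is independent of $c$, unless $\chi$ and $y$ come from the same link $(s,a)$. In that case it depends on $c_s$ alone.

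Hence $z^{(n)}(0)$ has degree at most $n-1$ in $c$. Every non-linear monomial of total order $L+1$ has degree less than $L$, and is annihilated by $\Delta$.

A term of $z^{(L+1)}(0)$ survives $\Delta$ only if its $L$ contractions involve all of $c_1, \ldots, c_L$. The slots must then occur in the order $0, \ldots, L$ or its reverse, all with the same index $a$. In the first order, each contraction $\phi_{sa}(\pi e_{sa})$ has difference $\phi^0_{sa}(e^1_{sa} - e^0_{sa}) = 1$, and what remains is $e \otimes \phi$. The reverse order occurs only for $\mathfrak{so}$ and $\mathfrak{sp}$, and uses the $L+1$ terms $-(e_{sa} \otimes \phi_{s+1,a})^\dagger$. There each contraction has difference $(\phi^1_{sa} - \phi^0_{sa})(e^0_{sa}) = -1$, and what remains is $-(e \otimes \phi)^\dagger$.

So $\Delta z^{(L+1)}(0)$ is $(L+1)! \sum_a \xi_{0a} \cdots \xi_{La}$ times the tangent vector defined by $e \cdot \phi$.
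\end{lproof}

Suppose that $F^i(e \cdot \phi,V)(u) \neq 0$, and set every $\xi_s$ equal to $(t_1, \ldots, t_r)$. The two lemmas give
\[
t_1^{L+1} + \ldots + t_r^{L+1} = \sum_{l=1}^b P_l Q_l,
\]
where the $P_l$ and $Q_l$ are homogeneous of positive degree, and $b$ is bounded independently of $r$. Choose $r > 2b$. The $P_l$ and $Q_l$ then have a common zero other than the origin, and the gradient of the right-hand side vanishes there. But the gradient of the left-hand side vanishes only at the origin. This contradiction proves the proposition.
\end{proof}

\subsection{The ends of the flag}

Let $\M = E_- \otimes E_+^\perp$, and $\m = \M \cap \g_\C$. If $\g$ is complex, these denote the sums of the corresponding spaces for the two ideals. By Lemma \ref{free}, the spaces $\M$, $X_i \M$, $\M X_j$ and $X_i \M X_j$ are independent copies of $\M$. In particular $[\h_\C,\m] \cong \h_\C \otimes \m$.

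\begin{prop} \label{ends}
Let $m_\alpha$ be a basis of $\m$ at a generic point. Then
\[
F^l = \sum f^{lij}_{\alpha\beta} \, [X_i,m_\alpha] \wedge [X_j,m_\beta],
\]
where $f$ is skew in $l,i,j$ and symmetric in $\alpha,\beta$.
\end{prop}
\begin{proof}
Fix $V$, and let $\lambda^i$ represent $F^i(V,-)$ on one simple ideal of $\g_\C$. Proposition \ref{middle} says that $\lambda^i E_+ \subset E_-$. So $\lambda^i = \lambda^i_- + \lambda^i_+$, with $\im \lambda^i_- \subset E_-$ and $\lambda^i_+ E_+ = 0$. The matrix $\sum [X_i,\lambda^i]$ has rank at most $2(d+1)\delta N$, and it lies in $\h_\C$ by (\ref{normal}). By Lemma \ref{free},
\begin{equation} \label{cycle}
\sum_i [X_i,\lambda^i] = 0.
\end{equation}
If $U_1 y \subset E_+$, this gives $\sum X_i \lambda^i_- y \in E_-$, and hence $\lambda^i_- y = 0$. Thus $\lambda^i_- \in \M U_1$. Dually $\lambda^i_+ \in U_1 \M$. So we can write
\[
\lambda^i = \sum_j (X_j b^{ij} - a^{ij} X_j) + c^i, \qquad a^{ij}, b^{ij}, c^i \in \M .
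\]
Reading (\ref{cycle}) modulo $E_- \otimes W^* + W \otimes E_+^\perp$, we find $a^{ij} = -b^{ji}$.

Next we show that $a^{ij} = b^{ij}$ and $c^i = 0$. At all nearby points, $F^i$ lies in $\wedge^2 \mathcal{L}$, where $\mathcal{L} = U_1 \M + \M U_1$. Let $Y$ and $Z$ be orthogonal to $\mathcal{L}$ at $u$. Then $F(Y,-)$, $F(Z,-)$ and $\wh V F(Y,Z)$ vanish at $u$, and (\ref{bianchi}) reduces to
\begin{equation} \label{closed}
\tr \big( (\wh Y \lambda^i) Z - (\wh Z \lambda^i) Y - \lambda^i [Y,Z] \big) = 0 .
\end{equation}
A section $m$ of $\M$ satisfies $\wh Y m \equiv -[Y,m]$ modulo $\M$, so the left-hand side of (\ref{closed}) is an algebraic expression in $Y$ and $Z$.

Take $Y = y \otimes \phi$ with $U_1 y \subset E_+$, and $Z = y' \otimes \phi'$ with $\phi'(U_1E_-) = 0$. Then $\M U_1 Y = 0$ and $Z U_1 \M = 0$. Substituting $-Ym$ for $\wh Y m$ and $mZ$ for $\wh Z m$, the expression becomes
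\[
\sum_j \tr \big( (a^{ij} - b^{ij}) Z X_j Y \big) - \tr (c^i Z Y) = \phi'(zy),
\]
where
\[
z = \sum_j \phi \big( (a^{ij} - b^{ij}) y' \big) X_j - \phi(c^i y') \ \in U_1 .
\]
For $\mathfrak{so}$ and $\mathfrak{sp}$ we must use $y \cdot \phi$ and $y' \cdot \phi'$ instead, and this just doubles the result. Indeed the automorphism $-\dagger$ fixes $\lambda^i$ and exchanges the two kinds of matrix, while the expression vanishes on two matrices of the same kind.

So $\phi'(zy) = 0$, for $y$ and $\phi'$ in subspaces of codimension at most $(d+1)\delta N$. Then $z$ has rank at most $2(d+1)\delta N$, and must be zero. As $\phi$ and $y'$ are arbitrary, $a^{ij} = b^{ij}$ and $c^i = 0$.

We now have $\lambda^i = \sum_j [X_j,b^{ij}]$ with $b^{ij} = -b^{ji}$. The $b^{ij}$ are unique, so they lie in $\m$. Hence $F^l$ has the stated form, with $f$ skew under the exchange of $(i,\alpha)$ and $(j,\beta)$. Since $V$ is arbitrary, $f$ is also skew in $l,j$. These two symmetries imply the stated ones.
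\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
If $\m = 0$, Proposition \ref{ends} gives $F = 0$. Otherwise $\m$, being $\p_u$-invariant, contains the last non-zero step of the filtration of $\g_\C$. Let $m$ be a local section of that step. We claim that the two-form $\tr(mF)$ vanishes.

Write $E = E_j$. Let $Y = y \cdot \phi$ with $y \in E$, and $Z = y' \cdot \phi'$ with $\phi' \in E_-^\perp$, each in any simple ideal of $\g_\C$. Then $Y \in \g^{-(j-1)}$ and $Z \in \g^{-(k+1-j)}$. For $\mathfrak{so}(W)$ with $\dim E_1 = 1$, we also require $\phi(E_1) = 0$, so that $Y \in \g^{-(j-2)}$. In all cases the two degrees add up to minus the depth, and regularity gives $\tr(mF(Y,Z)) = 0$.

Up to a non-zero factor, an element $\sum [X_i,n_i]$ of $[\h_\C,\m]$ pairs with $Y$ and $Z$ to give
\[
\sum_i \phi(n_i X_i y) \qquad \text{and} \qquad \sum_i \phi'(X_i n_i y').
\]
By Lemma \ref{free}, if either expression vanishes for all choices, then every $n_i$ is zero. In the special case above we also use the fact that $\mathfrak{so}(W)$ has no element of rank one. So the $Y$ span the dual of $[\h_\C,\m]$, and so do the $Z$. By Proposition \ref{ends}, this proves the claim.

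Now differentiate $\tr(mF) = 0$. The form $dF$ vanishes on horizontal vectors. Also $\wh Y m + [Y,m]$ lies in the last step of the filtration, and so pairs to zero with $F$. What is left is
\[
\sum_l F^l \wedge [X_l,m] = 0 .
\]
The left-hand side is the product of $f \in \wedge^3 \h_\C \otimes \odot^2 \m$ with $m$, in
\[
\wedge^3 \h_\C \otimes \odot^3 \m \ \subset \ \wedge^3 (\h_\C \otimes \m).
\]
Taking $m \neq 0$, we get $f = 0$. So $F$ vanishes at generic points, and hence everywhere.
\end{proof}

\begin{cor} \label{finite}
If $\h_\C$ is simple, there is an $n(\h)$ with the following property. If a regular normal geometry of classical type is not flat and has holonomy algebra in $\h$, then $W$ has an irreducible $\h$-summand of dimension at most $n(\h)$.
\end{cor}
\begin{proof}
Let $\chi$ be an irreducible character of the simply connected compact form of $\h_\C$, and $g(t)$ the circle generated by the coroot of $\theta$. The dimension of $\ker X_\theta$ is the sum of the multiplicities of the weights $0$ and $1$ of this circle. So
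\[
\frac{\dim \ker X_\theta}{\chi(1)} = \frac{1}{2\pi} \int_0^{2\pi} \frac{\chi(g(t))}{\chi(1)} (1 + e^{-it}) \, dt .
\]
For any non-central element $g$ of a compact connected simple Lie group, $\chi(g)/\chi(1) \to 0$ as $\chi(1) \to \infty$; see \cite{Rag} and \cite{Har}. By dominated convergence, the ratio is at most $\epsilon$ once $\chi(1)$ exceeds some $n(\h)$. Now apply Theorem \ref{flat}.
\end{proof}

If the Tractor holonomy is irreducible, then $W$ is irreducible or the sum of two irreducible pieces of equal dimension. So $N \leq 2n(\h)$. The exceptional algebras $\g$ contribute only finitely many further dimensions, and $\h$ has finitely many representations in each dimension. This proves the first part of Theorem \ref{main}.

\section{Realisation of holonomy algebras}

Both constructions start from an open set $M \subset G/P$ and an $\h$-valued one-form $A$ on it. This form is a connection on $M \times G$, with holonomy algebra in $\h$. It restricts to a Cartan connection on the subbundle $\{(x,g) : gP = x\}$ exactly when the soldering map
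\[
T_xM \to T_x(G/P), \qquad v \mapsto v + A(v) \cdot x,
\]
is invertible. We shall take $A$ to be a multiple of $dz_2$ or $d\bar z_2$, where $z_1$ and $z_2$ are functions invariant under the values of $A$. The soldering map is then unipotent, and it fixes $dz_1$, $dz_2$ and their conjugates.

\subsection{Complex holonomy}

When $\h$ is a complex subalgebra of a complex $\g$, half of $\h_\C$ acts trivially on $W$, and Theorem \ref{flat} does not apply. In fact hardly any restriction remains.

\begin{theo} \label{complex}
Let $G$ be complex simple and $\p_+$ abelian. Let $\h \subset \g$ be any complex subalgebra whose orbits in $G/P$ have complex codimension at least two. Then $\h$ is the holonomy algebra of a real analytic, regular, normal geometry of the real type $(G,P)$.
\end{theo}
\begin{proof}
Near a generic point of $G/P$, choose a polydisc $M$ with centred holomorphic coordinates, the first two of which, $z_1$ and $z_2$, are $\h$-invariant. Let $X_1, \ldots, X_d$ be a complex basis of $\h$, and put
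\[
X(t) = \sum_i t^{i-1} X_i, \qquad A = \bar z_1 X(\bar z_2) \, d\bar z_2 .
\]
The bracket is complex bilinear, so $[A,A] = 0$ and
\[
F = X(\bar z_2) \, d\bar z_1 \wedge d\bar z_2 .
\]
The curvature function $\kappa$ is therefore conjugate linear in each argument.

Regularity is automatic in depth one. Let $Y_a$ and $\zeta^a$ be dual complex bases of $\g/\p$ and $\p_+$. Up to a common factor, $(Y_a, iY_a)$ and $(\zeta^a, -i\zeta^a)$ are dual real bases. As $\p_+$ is abelian, $(\partial^*\kappa)(V)$ is a multiple of
\[
\sum_a \Big( [\zeta^a, \kappa(V,Y_a)] + [-i\zeta^a, \kappa(V,iY_a)] \Big) = 0 .
\]
So the geometry is normal.

Finally $A$ vanishes along $z_1 = 0$, so parallel transport is trivial there. By the Ambrose-Singer theorem, the holonomy algebra contains all complex multiples of $X(t)$, for small $t$. These span $\h$.
\end{proof}

For $G/P = \mathbb{P}(W)$, the normal geometries of real type are the almost complex projective, or almost c-projective, structures \cite{CEMN}. Their torsion is a multiple of the Nijenhuis tensor. The integrable ones are the complex projective structures of \cite{Arm2}, whose irreducible holonomies lie in the short list given there.

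Without integrability, we obtain every irreducible representation of a complex simple $\h$ with
\[
\dim_\C W \geq \dim_\C \h + 3 .
\]
This proves the second part of Theorem \ref{main}. We also obtain the adjoint representation whenever $\h$ has rank at least three, since the generic orbits in $\mathbb{P}(\h)$ have codimension one less than the rank. In particular $\mathfrak{e}_8(\C)$ is an irreducible normal holonomy algebra.

\begin{rem}
By Ado's theorem, any finite-dimensional complex Lie algebra has faithful trace-free representations of arbitrarily large dimension. So every such algebra is the holonomy algebra of an almost complex projective structure.
\end{rem}

\subsection{Split holonomy}

It remains to justify the last lines of Table \ref{table}. We join curved pieces along flat regions, a device taken from the low-dimensional constructions of \cite{Arm2}.

\begin{prop}
Let $\h \subset \mathfrak{sl}(p+q,\R)$ be a subalgebra spanned by elements $X$ with $X^2 = 0$, of rank $\rho < \min(p,q)$, where $(p-\rho)(q-\rho) \geq 2$. Then $\h$ is the holonomy algebra of a smooth normal geometry modelled on the Grassmannian of $p$-planes in $\R^{p+q}$.
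\end{prop}
\begin{proof}
Fix one such $X$. A generic $p$-plane meets $\ker X$ in dimension $p - \rho$, and so determines a $(p-\rho)$-plane in $\ker X/\im X$. This gives a submersion to a Grassmannian of dimension $(p-\rho)(q-\rho)$. Pull back two centred local coordinates, $z_1$ and $z_2$.

For any matrix $Y$, both $XY$ and $YX$ map $\ker X$ into $\im X$, so their flows preserve the $z_j$. Hence the elements $\zeta_j \in \p_+$ representing $dz_j$ satisfy $X\zeta_j = \zeta_j X = 0$.

Let $b$ be a smooth function that vanishes for $t \leq 0$ and has $b'(t) > 0$ for $t > 0$. On a small ball, put $A = b(z_1) X dz_2$. Its curvature is $b'(z_1) \, \zeta_1 \wedge \zeta_2 \otimes X$, which is normal by (\ref{codiff}). Its holonomy algebra is $\R X$.

Do this on disjoint balls, one for each element of a basis of $\h$ of the given kind. Join the regions $z_1 < 0$ by thin tubes in the Grassmannian, and put $A = 0$ on the tubes. The holonomy algebra of the resulting geometry lies in $\h$ and contains the basis.
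\end{proof}

A split simple algebra is spanned by the conjugates of a long root vector. Such a vector has square zero, and rank $6$, $6$ and $12$ respectively, in
\[
\big( \mathfrak{f}_{4(4)}, \R^{26} \big), \qquad \big( \mathfrak{e}_{6(6)}, \R^{27} \big), \qquad \big( \mathfrak{e}_{7(7)}, \R^{56} \big).
\]
It has square zero and rank $N/4$ in an irreducible spin representation of dimension $N \geq 8$. Taking $p = \lfloor N/2 \rfloor$, all of these are holonomy algebras of almost Grassmannian structures.

\begin{thebibliography}{CEMN}
\setlength{\parskip}{0pt}

\bibitem[Alt]{Alt} J.~Alt: \emph{Transitive conformal holonomy groups}, Cent. Eur. J. Math. \textbf{10} (2012), 1710-1720.

\bibitem[AnHo]{AnHo} T.~Ananyan and M.~Hochster: \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020), 291-309.

\bibitem[Arm1]{Arm1} S.~Armstrong: \emph{Definite signature conformal holonomy: a complete classification}, math.DG/0503388 (2005).

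\bibitem[Arm2]{Arm2} S.~Armstrong: \emph{Projective Holonomy II: Cones and Complete Classifications}, math.DG/0602621 (2006).

\bibitem[CEMN]{CEMN} D.M.J.~Calderbank, M.G.~Eastwood, V.S.~Matveev and K.~Neusser: \emph{C-projective geometry}, Mem. Amer. Math. Soc. \textbf{267} (2020), arXiv:1512.04516.

\bibitem[CGH]{CGH} A.~\v Cap, A.R.~Gover and M.~Hammerl: \emph{Holonomy reductions of Cartan geometries and curved orbit decompositions}, Duke Math. J. \textbf{163} (2014), 1035-1070.

\bibitem[CaSl]{CaSl} A.~\v Cap and J.~Slov\'ak: \emph{Parabolic Geometries I: Background and General Theory}, Mathematical Surveys and Monographs \textbf{154}, Amer. Math. Soc. (2009).

\bibitem[Ham]{Ham} M.~Hammerl: \emph{A Berger criterion for conformal holonomy}, arXiv:2612.22576 (2026).

\bibitem[HaOz]{HaOz} J.~Hano and H.~Ozeki: \emph{On the holonomy groups of linear connections}, Nagoya Math. J. \textbf{10} (1956), 97-100.

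\bibitem[Har]{Har} K.E.~Hare: \emph{The size of characters of compact Lie groups}, Studia Math. \textbf{129} (1998), 1-18.

\bibitem[McK]{McK} B.~McKay: \emph{An introduction to Cartan geometries}, arXiv:2302.14457.

\bibitem[MeSc]{MeSc} S.~Merkulov and L.~Schwachh\"ofer: \emph{Classification of irreducible holonomies of torsion-free affine connections}, Ann. of Math. \textbf{150} (1999), 77-149.

\bibitem[Nas]{Nas} E.~Naslund: \emph{The partition rank of a tensor and $k$-right corners in $\mathbb{F}_q^n$}, J. Combin. Theory Ser. A \textbf{174} (2020), 105190.

\bibitem[Rag]{Rag} D.L.~Ragozin: \emph{Central measures on compact simple Lie groups}, J. Funct. Anal. \textbf{10} (1972), 212-229.

\end{thebibliography}
\end{document}
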